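\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T2A,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cmll,stmaryrd}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareRobustCommand{\new}{\textnormal{\fontencoding{T2A}\selectfont\CYRI}}
\DeclareRobustCommand{\wen}{\textnormal{\fontencoding{T2A}\selectfont\CYREREV}}
\newcommand{\qq}{\mathfrak{Q}}
\newcommand{\seq}{\mathbin{\triangleleft}}
\newcommand{\cunit}{{\circ}}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\fr}{\mathrel{\#}}
\newcommand{\sub}[2]{\{#1/#2\}}
\newcommand{\ctx}[1]{\mathcal{C}\{#1\}}
\newcommand{\act}[1]{\mathcal{D}\{#1\}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
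\newcommand{\red}{\rightsquigarrow}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Thm}{\mathbb{T}}
\DeclareMathOperator{\cl}{cl}
\newcommand{\MAV}{\ensuremath{\mathsf{MAV1}}}
\newcommand{\MAVp}{\ensuremath{\mathsf{MAV1}^{+}}}
\newcommand{\rn}[1]{\textit{#1}}

\title{Cut Elimination for De Morgan Dual Nominal Quantifiers:\\
A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits the cut elimination theorem of Horne, Tiu, Aman and Ciobanu for \MAV, a first-order non-commutative logic with the dual nominal quantifiers `new' and `wen'. The theorem is false as published: we exhibit a formula with eight literals that is provable only with cut. The repair is to let an existential quantifier create the fresh names in its witness. The amended system proves, without cut, exactly the formulae that \MAV{} proves with cut. We establish cut elimination for it, with all connectives and in all contexts, by extending the semantic method of Atkey and Kokke to quantifiers. The argument needs no splitting lemma, no context reduction and no termination measure. It also yields the published statement, for the unamended system and any cut formula, whenever the conclusion lacks either the existential quantifier or `wen'.
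\end{abstract}

\section{Introduction}

This paper gives a short proof of cut elimination for the logic of the nominal quantifiers $\new$ (`new') and $\wen$ (`wen'). Horne, Tiu, Aman and Ciobanu~\cite{HTAC16,HTAC19} introduced these quantifiers, in a system named \MAV, to model private names when processes are embedded as formulae. The system adds $\forall$, $\exists$, $\new$ and $\wen$ to \textsf{MAV}~\cite{Horne15}, which adds the additives to Guglielmi's \textsf{BV}~\cite{Guglielmi07}. The non-commutative operator \rn{seq} of these systems requires rules that apply deep inside a formula~\cite{Tiu06}, so they are presented in the calculus of structures.

The main theorem of~\cite{HTAC19} asserts that, for every context $\ctx{\,}$ and formula $P$,
\begin{equation}\tag{$*$}\label{eq:cut}
\text{if}\quad \vdash \ctx{P \otimes \co{P}} \quad\text{then}\quad \vdash \ctx{\cunit}.
\end{equation}
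The argument given there uses \emph{splitting}~\cite{Guglielmi07}. Five splitting statements are treated in one mutual induction, over a measure built from multisets of multisets, by confronting each statement with each rule that may end a proof. Three more splitting lemmas, a context reduction lemma and nine co-rule lemmas follow.

For the rules exactly as published, \eqref{eq:cut} is false, and linear implication is not transitive (Proposition~\ref{prop:counter}). We therefore prove \eqref{eq:cut} for a system \MAVp{} in which one rule, the rule for $\exists$, is generalised (Theorem~\ref{thm:cut}). The intended logic is unchanged: \MAVp{} has the same theorems as \MAV{} with cut. It also has the same theorems as \MAV{} with the law for vacuous nominal quantifiers, which~\cite{HTAC19} regards as another presentation of \MAV; and \eqref{eq:cut} holds verbatim for that presentation. For the unamended rules, we prove \eqref{eq:cut} unless $\ctx{\cunit}$ contains both $\exists$ and $\wen$ (Theorem~\ref{thm:original}).

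Our proof turns the conclusions of the splitting lemmas into a definition. Each formula $P$ receives, by structural recursion, a set $\sem{P}$ of formulae that we call its \emph{tests}. Three inductions on formulae establish the basic properties of tests. Inclusion of tests then gives a preorder for which every rule, cut included, is sound, and in which every formula above the unit has a cut-free proof. No proof is ever permuted or measured.

This style of argument is due to Okada~\cite{Okada99}, who used Girard's phase semantics~\cite{Girard87}. The closest earlier work is by Atkey and Kokke~\cite{AK24}, who prove cut elimination for the propositional system \textsf{MAV} by applying the Chu construction~\cite{Barr79} to closed sets of formulae. Our propositional clauses and our preorder are essentially their model, written out directly. What we add is the treatment of the four quantifiers, together with the counterexample and the repair. The clauses for $\new$ and $\wen$ are modelled on the splitting statements of~\cite{HTAC19}, and closed sets take the place of the killing contexts of~\cite{CGS11,HTAC19}. Names are handled by swapping, following Gabbay and Pitts~\cite{GP02}, and by cofinite quantification, as in~\cite{ACPPW08}. Acclavio and Manara~\cite{AM24} prove cut elimination for a sequent calculus with a different pair of nominal quantifiers and a non-associative substitute for \rn{seq}. For \MAV{} itself we know of no earlier argument besides that of~\cite{HTAC16,HTAC19}.

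\textbf{Outline.}
Section~\ref{sec:why} recalls \MAV{} and presents the counterexample. Section~\ref{sec:system} amends the system and states the results. Section~\ref{sec:tests} defines tests, and Section~\ref{sec:sound} uses them to eliminate cut.

\section{Why Not the Rules as Published?}\label{sec:why}

\subsection{The established system \textsf{MAV1}}

Terms are built from infinitely many variables, using constants and function symbols. An atom $\alpha$ is a predicate symbol applied to terms, and a \emph{literal} is an atom $\alpha$ or a co-atom $\co{\alpha}$. Formulae, identified up to renaming of bound variables, are given by
\[
P ::= \cunit \mid \alpha \mid \co{\alpha} \mid P \parr P \mid P \otimes P \mid P \seq P \mid P \with P \mid P \oplus P \mid \forall x.P \mid \exists x.P \mid \new x.P \mid \wen x.P .
\]
Quantifiers bind more tightly than binary connectives. The symbol $\qq$ ranges over $\{\new,\wen\}$, and $\co{\qq}$ is the other member of that set. We write $x \fr P$ when $x$ is not free in $P$, and $P\sub{t}{x}$ for capture-avoiding substitution. The negation $\co{P}$ is obtained by exchanging, throughout $P$, $\alpha$ with $\co{\alpha}$, $\parr$ with $\otimes$, $\with$ with $\oplus$, $\forall$ with $\exists$, and $\new$ with $\wen$; it leaves $\cunit$ and $\seq$ as they are. Linear implication $P \multimap Q$ abbreviates $\co{P} \parr Q$.

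The congruence $\equiv$ is generated by the commutative monoid laws for $(\parr,\cunit)$ and $(\otimes,\cunit)$, the monoid laws for $(\seq,\cunit)$, and \rn{equivariance}, $\qq x.\qq y.P \equiv \qq y.\qq x.P$. A formula congruent to $\cunit$ is called a unit. Figure~\ref{fig:rules} lists the rules, written as rewrites \emph{from conclusion to premise}. A derivation $P \to^* Q$ applies rules modulo $\equiv$ in arbitrary contexts, where a context is a formula with one hole. We write $\vdash P$ when $P \to^* \cunit$. The \rn{cut} rule, which is not part of the system, is $\cunit \to P \otimes \co{P}$.

\begin{figure}[t]
\[
\renewcommand{\arraystretch}{1.12}
\begin{array}{l@{\qquad}r@{\;\to\;}l}
\rn{atomic interaction} & \co{\alpha} \parr \alpha & \cunit \\
\rn{switch} & P \parr (Q \otimes S) & (P \parr Q) \otimes S \\
\rn{sequence} & (P \seq Q) \parr (U \seq V) & (P \parr U) \seq (Q \parr V) \\ \hline
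\rn{external} & (P \with Q) \parr S & (P \parr S) \with (Q \parr S) \\
\rn{medial} & (P \seq Q) \with (U \seq V) & (P \with U) \seq (Q \with V) \\
\rn{tidy} & \cunit \with \cunit & \cunit \\
\rn{left} & P \oplus Q & P \\
\rn{right} & P \oplus Q & Q \\ \hline
\rn{extrude1} & \forall x.P \parr R & \forall x.(P \parr R) \\
\rn{medial1} & \forall x.(P \seq S) & \forall x.P \seq \forall x.S \\
\rn{tidy1} & \forall x.\cunit & \cunit \\
\rn{select1} & \exists x.P & P\sub{t}{x} \\ \hline
\rn{extrude new} & \new x.P \parr R & \new x.(P \parr R) \\
\rn{medial new} & \new x.(P \seq S) & \new x.P \seq \new x.S \\
\rn{tidy name} & \new x.\cunit & \cunit \\
\rn{close} & \new x.P \parr \wen x.Q & \new x.(P \parr Q) \\
\rn{fresh} & \wen x.P & \new x.P \\
\rn{new wen} & \new x.\wen y.P & \wen y.\new x.P \\
\rn{all name} & \forall x.\qq y.P & \qq y.\forall x.P \\
\rn{suspend} & \wen x.P \odot \wen x.S & \wen x.(P \odot S) \\
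\rn{left wen} & \wen x.P \odot R & \wen x.(P \odot R) \\
\rn{right wen} & R \odot \wen x.P & \wen x.(R \odot P) \\
\rn{with name} & \qq x.P \with \qq x.S & \qq x.(P \with S) \\
\rn{left name} & \qq x.P \with R & \qq x.(P \with R) \\
\rn{right name} & R \with \qq x.P & \qq x.(R \with P)
\end{array}
\]
\centering
where $\odot \in \{\parr,\seq\}$, $x \neq y$ and $x \fr R$.
\caption{The rules of \textsf{MAV1}~\cite{HTAC19}, with conclusions on the left.}
\label{fig:rules}
\end{figure}

\textbf{Side conditions on units.}
To limit proof search, \cite{HTAC19} forbids certain instances in which a subformula is a unit. Most of them are \emph{trivial}, meaning that premise and conclusion are congruent, or are instances of \rn{sequence} that become legal once the par is commuted. We use these freely. We call the remaining ones \emph{degenerate}. They are \rn{extrude new} with $P \equiv \cunit$, and the three medial rules when all left arguments, or all right arguments, of $\seq$ in the conclusion are units. We allow degenerate instances in the proofs we are given and use none in the proofs we build. Hence our results hold with or without the side conditions.

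We recall one elementary fact from~\cite{HTAC19}.

\begin{proposition}[Reflexivity]\label{prop:refl}
In \MAV, $\vdash \co{P} \parr P$ for every $P$.
\end{proposition}
\begin{proof}
Use induction on $P$, treating dual connectives together. Literals need \rn{atomic interaction}, $\otimes$ needs \rn{switch} twice, and $\seq$ needs \rn{sequence}. For $\with$ use \rn{external}, \rn{left}, \rn{right} and \rn{tidy}; for $\forall$ use \rn{extrude1}, \rn{select1} and \rn{tidy1}; for $\new$ use \rn{close} and \rn{tidy name}.
\end{proof}

\subsection{A formula that requires cut}

Take distinct unary predicates $p_1,p_2,q_1,q_2$, and for $i = 1,2$ let
\begin{gather*}
E_i = \exists z.(p_i(z) \seq q_i(z)), \qquad A_i = \wen x.\co{p_i(x)}, \qquad B_i = \wen x.\co{q_i(x)}, \\
K = (A_1 \seq B_1) \otimes (A_2 \seq B_2), \qquad H = (A_1 \otimes A_2) \seq (B_1 \otimes B_2), \qquad G = E_1 \parr E_2 \parr H .
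\end{gather*}
The formula $E_i$ can be usefully instantiated only after the binders of $A_i$ and $B_i$ have merged. They can merge in $K$, but in $H$ the tensors keep them apart. The device of regrouping two sequences in this way is borrowed from the example that motivates \rn{medial new} in~\cite{HTAC19}.

\begin{proposition}\label{prop:counter}
In \MAV, the formula $G \parr (K \otimes \co{K})$ is provable and $G$ is not. Hence \eqref{eq:cut} fails for \MAV.
\end{proposition}
\begin{proof}
By \rn{suspend}, \rn{fresh} and \rn{extrude new}, and then by \rn{select1} with witness $x$, \rn{sequence}, \rn{atomic interaction} and \rn{tidy name},
\[
E_i \parr (A_i \seq B_i) \;\to^*\; \new x.\bigl(E_i \parr (\co{p_i(x)} \seq \co{q_i(x)})\bigr) \;\to^*\; \cunit .
\]
Two switches give $\vdash E_1 \parr E_2 \parr K$. Moreover $\co{K} \to \co{H}$ is an instance of \rn{sequence}, so $\vdash \co{K} \parr H$ by reflexivity. With two more switches,
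\[
G \parr (K \otimes \co{K}) \;\to^*\; (E_1 \parr E_2 \parr K) \otimes (\co{K} \parr H) \;\to^*\; \cunit .
\]

Now suppose that $G \to^* \cunit$. No additive occurs in this derivation, so no literal is copied, and each of the eight literals must eventually interact with its \emph{partner}, the only other literal with the same predicate. Call two literals \emph{separated} if the least subformula containing both has root $\otimes$ or $\seq$. We make two observations.
\begin{enumerate}[label=(\alph*)]
\item \emph{No literal is ever separated from its partner.} Only \rn{switch} and \rn{sequence} change the connective that joins two literals, and they only turn $\parr$ into $\otimes$ or $\seq$. So separated literals never interact.
\item \emph{The rule select1 is never applied outside the scope of all other quantifiers.} Otherwise we obtain $p_i(t)$ with no bound variable in $t$, and this persists because no rule captures a variable. The argument of its partner always remains a bound variable, so the two never interact.
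\end{enumerate}
We claim that every formula of the derivation is congruent to one of the form
\[
F \parr H', \qquad H' = (A_1' \otimes A_2') \seq (B_1' \otimes B_2'),
\]
where $F$ joins $E_1$ and $E_2$, in either order, by one of $\parr$, $\otimes$, $\seq$, and where $A_i \to^* A_i'$ and $B_i \to^* B_i'$. This is a contradiction, since $\cunit$ is not of that form.

The claim holds for $G$. Consider a non-trivial step from a formula of this form. Its redex is a quantified formula, or a $\parr$ or $\seq$ of two non-units. Each $A_i'$ and $B_i'$ still contains its single literal, so it is not a unit and both tensors of $H'$ are genuine. A redex inside some $A_i'$ or $B_i'$ preserves the form, and the redex $E_i$ is excluded by (b). Any other $\parr$ or $\seq$ of two non-units has no nominally quantified argument, and is not a pair of dual literals. Hence the rule is \rn{switch} or \rn{sequence}, applied to a par of top-level components.

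If the redex is $E_1 \parr E_2$, the form is preserved. Otherwise one argument of the redex is $H'$ or $E_j \parr H'$, and the other is $E_i$ or $F$. A non-trivial \rn{switch} or \rn{sequence} separates a non-unit factor of one argument from a non-unit factor of the other, where a factor is taken with respect to $\otimes$ or $\seq$ and may be the whole argument. Here one factor contains $A_1' \otimes A_2'$ or $B_1' \otimes B_2'$, and the other contains $E_1$ or $E_2$. In every combination a literal is separated from its partner, contrary to (a).
\end{proof}

Transitivity fails as well, since $\co{E_1 \parr E_2} \multimap K$ and $K \multimap H$ are provable, while $\co{E_1 \parr E_2} \multimap H$ is $G$.

\textbf{The gap in the published argument.}
Applied to $\vdash (A_1 \seq B_1) \parr E_1$, the Core Splitting lemma of~\cite{HTAC19} would rewrite $E_1$ to some $V \seq W$ with $\vdash A_1 \parr V$ and $\vdash B_1 \parr W$. This forces $V \equiv p_1(t)$, and $A_1 \parr p_1(t)$ is unprovable for the reason given in (b). In the case of that lemma where \rn{seq} meets \rn{suspend} (case C.2), a variable that is fresh for the conclusion of a derivation is taken to be fresh for its premise. The rule \rn{select1} violates this assumption.

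\section{A Proof System in which Existentials Create Names}\label{sec:system}

\subsection{The amended rule}

The gap suggests its own repair: when a witness brings in new variables, we should be allowed to bind them.

\begin{definition}
The system \MAVp{} is \MAV{} with \rn{select1} generalised to
\[
\rn{select name} \qquad \exists x.P \;\to\; \wen y_1.\cdots\wen y_n.P\sub{t}{x},
\]
where $n \geq 0$ and $y_1,\dots,y_n$ are distinct variables of $t$ that are not free in $\exists x.P$.
\end{definition}

The case $n=0$ is \rn{select1}. Without function symbols, the only other case is $\exists x.P \to \wen x.P$. Like \rn{select1}, the rule consumes an existential quantifier and offers finitely many premises for each witness. It gives a cut-free proof of $G$, because $E_i \to \wen x.(p_i(x) \seq q_i(x)) \to^* \co{A_i} \seq \co{B_i}$ and hence $G \to^* \co{K} \parr H$.

\subsection{Cut elimination and what follows from it}

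\begin{theorem}[Cut elimination]\label{thm:cut}
In \MAVp, for every context and every formula $P$, if $\vdash \ctx{P \otimes \co{P}}$ then $\vdash \ctx{\cunit}$.
\end{theorem}

The \rn{vacuous} law allows $\qq x.R$ and $R$ to be exchanged, in either direction, when $x \fr R$.

\begin{corollary}\label{cor:same}
The systems \MAVp, \MAV{} with cut, and \MAV{} with the vacuous law prove the same formulae. In particular, \eqref{eq:cut} holds for \MAV{} with the vacuous law.
\end{corollary}

Thus no repair can have fewer theorems: an extension of \MAV{} that satisfies \eqref{eq:cut} proves everything that \MAVp{} proves. For the original rules we obtain the following.

\begin{theorem}\label{thm:original}
In \MAV, if $\vdash \ctx{P \otimes \co{P}}$ and at least one of $\exists$ and $\wen$ does not occur in $\ctx{\cunit}$, then $\vdash \ctx{\cunit}$. There is no restriction on $P$.
\end{theorem}

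The proofs are completed in Section~\ref{sec:sound}. From now on, unless stated otherwise, $\vdash$ is provability in \MAVp{} without degenerate instances.

\section{Interpreting Formulae as Sets of Tests}\label{sec:tests}

This section lifts the rules from formulae to sets of formulae, and then assigns a set of tests to each formula. Informally, a test for $P$ is a formula $R$ such that $P \parr R$ is provable for a reason dictated by the root connective of $P$.

\subsection{Lifting the rules to sets of formulae}

\begin{definition}
A context $\act{\,}$ is \emph{active} if its hole lies beneath no $\otimes$, $\oplus$ or $\exists$. \emph{Reduction}, $\red$, is the least preorder containing $\equiv$ such that $\act{A} \red \act{B}$ whenever $\act{\,}$ is active and either
\begin{itemize}[nosep]
\item $A \to B$ is a non-degenerate instance of a rule of \MAVp{} in the empty context, or
\item $A = P \otimes B$ and $\vdash P$.
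\end{itemize}
For a set $X$ of formulae, $\dn X$ is the set of formulae that reduce to an element of $X$.
\end{definition}

Every reduction is a derivation, and $\vdash P$ implies $P \equiv P \otimes \cunit \red \cunit$. So $\Thm = \dn\{\cunit\}$ is exactly the set of provable formulae. For sets $X$ and $Y$, and ${\bullet} \in \{\parr,\seq,\with\}$, define
\begin{gather*}
X \bullet Y = \dn\{R \bullet S : R \in X,\ S \in Y\}, \qquad \forall x.X = \dn\{\forall x.R : R \in X\}, \\
\qq x.X = \dn\bigl(\{\qq x.R : R \in X\} \cup \{R \in X : x \fr R\}\bigr).
\end{gather*}
Thus a nominal binder may be omitted when it is vacuous. These operations are monotone, and we call the formulae to which $\dn$ is applied their \emph{generators}. The next lemma is the only place where the amendment is needed.

\begin{lemma}[Generators]\label{lem:gen}
Each of these operations is unchanged when an argument $X$ is replaced by $\dn X$.
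\end{lemma}
\begin{proof}
For $\parr$, $\seq$, $\with$ and $\forall$, this holds because reduction is preserved by active contexts. For $Z = \qq x.X$, call $R$ \emph{good} if $\qq x.R \in Z$ and, in case $x \fr R$, also $R \in Z$. The elements of $X$ are good, and we must show the same for $\dn X$. So let $R \red R'$ be a single step, with $R'$ good. Then $\qq x.R \red \qq x.R' \in Z$. If $x \fr R$ and $x \fr R'$, then $R \red R' \in Z$.

There remains the case where $x$ is free in $R'$ but not in $R$. Only \rn{select name} creates free variables, so $R = \act{\exists z.P}$ and $R' = \act{B}$, where $x$ occurs in the witness, is free in $B$, and is not bound by $\act{\,}$ at the hole. Then $\exists z.P \to \wen x.B$ is also an instance of \rn{select name}, and
\[
R \;\red\; \act{\wen x.B} \;\red\; \wen x.\act{B} \;\red\; \qq x.R' \in Z .
\]
The middle reduction moves $\wen x$ outwards: past $\parr$ and $\seq$ by \rn{left wen} and \rn{right wen}, past $\with$ by \rn{left name} and \rn{right name}, and past $\forall$, $\new$ and $\wen$ by \rn{all name}, \rn{new wen} and \rn{equivariance}. The freshness conditions hold since $x \fr R$. The last reduction is empty or is \rn{fresh}.
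\end{proof}

Consequently, in a composite expression, $\dn$ need only be applied once, at the outside, and inclusions can be checked on the resulting generators. In particular, on sets with $X = \dn X$, the operations $\parr$ and $\seq$ are associative with unit $\Thm$, and $\parr$ is commutative.

\begin{lemma}[Lifting]\label{lem:lift}
For all sets of formulae, distinct variables $x,y$, and $\odot \in \{\parr,\seq\}$:
\begin{align}
(X \seq Y) \parr (X' \seq Y') &\subseteq (X \parr X') \seq (Y \parr Y') \label{l:seq}\\
\new x.X \parr \wen x.Y &\subseteq \new x.(X \parr Y) \label{l:close}\\
\wen x.X \odot \wen x.Y &\subseteq \wen x.(X \odot Y) \label{l:susp}\\
\qq x.X \with \qq x.Y &\subseteq \qq x.(X \with Y) \label{l:with}\\
\new x.(X \seq Y) &\subseteq \new x.X \seq \new x.Y \label{l:med}\\
\wen x.X &\subseteq \new x.X \label{l:fresh}\\
\new x.\wen y.X \subseteq \wen y.\new x.X, \qquad \forall x.\qq y.X &\subseteq \qq y.\forall x.X, \qquad \qq x.\qq y.X = \qq y.\qq x.X. \label{l:swap}
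\end{align}
\end{lemma}
\begin{proof}
Take a generator of the left side. If no binder is omitted, apply the rule of the same shape. The instance can be degenerate only in \eqref{l:med}; there $\new x.(R \seq \cunit)$ is congruent to the generator $\new x.R \seq \cunit$ of the right side, and symmetrically. If all binders are omitted, or if one is omitted in \eqref{l:swap}, the formula is already a generator of the right side. If exactly one is omitted in \eqref{l:susp} or \eqref{l:with}, apply \rn{left wen}, \rn{right wen}, \rn{left name} or \rn{right name}.

Two generators in \eqref{l:close} remain. For $R \parr \wen x.S$ with $x \fr R$, apply \rn{right wen} and \rn{fresh}. For $\new x.R \parr S$ with $x \fr S$, apply \rn{extrude new}, unless $R \equiv \cunit$, in which case \rn{tidy name} gives the generator $R \parr S$.
\end{proof}

\subsection{Closed sets}

We say \emph{almost all} for all but finitely many.

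\begin{definition}
A set $X$ of formulae is \emph{closed} if
\begin{enumerate}[label=(C\arabic*),nosep,leftmargin=3.5em]
\item $\dn X = X$;
\item $R \with S \in X$ whenever $R,S \in X$;
\item $\forall x.R \in X$ and $\new x.R \in X$ whenever $R\sub{y}{x} \in X$ for almost all variables $y$.
\end{enumerate}
Intersections of closed sets are closed, so every $X$ has a least closed superset $\cl(X)$. We write $Z/Y$ for $\{R : R \parr S \in Z \text{ for all } S \in Y\}$.
\end{definition}

\begin{lemma}[Residuals]\label{lem:res}
If $Z$ is closed, then so is $Z/Y$, and $X \parr Y \subseteq Z$ implies $\cl(X) \parr \cl(Y) \subseteq Z$.
\end{lemma}
\begin{proof}
Condition (C1) for $Z/Y$ is clear, and (C2) follows by \rn{external}. For (C3), let $S \in Y$, suppose that $R\sub{y}{x} \parr S \in Z$ for almost all $y$, and rename so that $x \fr S$. Then $Z$ contains $\forall x.(R \parr S)$ and $\new x.(R \parr S)$. By \rn{extrude1} and \rn{extrude new} it contains $\forall x.R \parr S$ and $\new x.R \parr S$; if $R \equiv \cunit$, use $\new x.R \parr S \red R \parr S \in Z$ for the latter. Finally, $X \parr Y \subseteq Z$ means $X \subseteq Z/Y$, so $X$ can be replaced by $\cl(X)$, and likewise for $Y$.
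\end{proof}

\subsection{The tests of a formula}

Recursion and induction on a formula refer to its number of connectives and quantifiers, which is unaffected by negation and substitution.

\begin{definition}\label{def:tests}
The set $\sem{P}$ of \emph{tests} for $P$ is defined as follows, where $\ell$ is a literal, $t$ ranges over terms, and $y$ ranges over the variables not free in $\qq x.P$.
\begin{align*}
\sem{\cunit} &= \Thm & \sem{\ell} &= \cl\{\co{\ell}\} \\
\sem{P \otimes Q} &= \cl(\sem{P} \parr \sem{Q}) & \sem{P \parr Q} &= (\sem{P}/\sem{\co{Q}}) \cap (\sem{Q}/\sem{\co{P}}) \\
\sem{P \oplus Q} &= \cl(\sem{P} \cup \sem{Q}) & \sem{P \with Q} &= \sem{P} \cap \sem{Q} \\
\sem{\exists x.P} &= \textstyle\cl\bigl(\bigcup_t \sem{P\sub{t}{x}}\bigr) & \sem{\forall x.P} &= \textstyle\bigcap_t \sem{P\sub{t}{x}} \\
\sem{P \seq Q} &= \sem{P} \seq \sem{Q} & \sem{\qq x.P} &= \textstyle\bigcup_y \co{\qq} y.\sem{P\sub{y}{x}}
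\end{align*}
\end{definition}

No definition so far singles out a variable, so all our constructions commute with permutations of variables. In particular, $\sem{P}$ is invariant under swapping two variables that are not free in $P$.

\begin{lemma}[Renaming]\label{lem:ren}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\sem{P}$ satisfies \textup{(C3)} if and only if $\forall x.R, \new x.R \in \sem{P}$ for all $R \in \sem{P}$ and all $x \fr P$.
\item Each element of $\sem{\qq x.P}$ belongs to $\co{\qq} y.\sem{P\sub{y}{x}}$ for almost all $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $R \in \sem{P}$ and $x \fr P$, swapping $x$ with any $y$ fresh for $P$ and $R$ gives $R\sub{y}{x} \in \sem{P}$, so (C3) applies. Conversely, under the hypothesis of (C3), choose $y$ fresh for $P$ and $R$ with $R\sub{y}{x} \in \sem{P}$. Then $\forall x.R = \forall y.R\sub{y}{x} \in \sem{P}$, and likewise for $\new$.

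(ii) The element reduces to a generator $S$ of some $\co{\qq} z.\sem{P\sub{z}{x}}$, and $z$ is fresh for both $S$ and $\qq x.P$. Swapping $z$ with any $y$ that is also fresh for both gives $S \in \co{\qq} y.\sem{P\sub{y}{x}}$.
\end{proof}

\textbf{Convention on bound names.}
We always have $\co{\qq} x.\sem{P} \subseteq \sem{\qq x.P}$. Conversely, given finitely many tests for formulae of the form $\qq x.P$, part (ii) lets us rename $x$ to a single variable, outside any given finite set, so that each test lies in the corresponding set $\co{\qq} x.\sem{P}$. We do this silently.

The clauses for $\seq$ and $\qq$ involve no closure. The medial rules and the rules that commute nominal quantifiers make it unnecessary.

\begin{lemma}[Closure]\label{lem:closed}
Every $\sem{P}$ is closed.
\end{lemma}
\begin{proof}
We use induction on the formula, with (C3) in the form of Lemma~\ref{lem:ren}(i). The set $\Thm$ is closed by the three tidy rules. Closures and intersections of closed sets are closed, and $\parr$ is covered by Lemma~\ref{lem:res}. Two cases remain, and (C1) is clear in both.

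For $P \seq Q$, it suffices to consider generators. Let $R,R' \in \sem{P}$ and $S,S' \in \sem{Q}$, and let $x \fr P \seq Q$. The medial rules reduce
\[
(R \seq S) \with (R' \seq S'), \qquad \forall x.(R \seq S), \qquad \new x.(R \seq S)
\]
to $(R \with R') \seq (S \with S')$, $\forall x.R \seq \forall x.S$ and $\new x.R \seq \new x.S$, which lie in $\sem{P} \seq \sem{Q}$ by induction. If the instance is degenerate, say because the right arguments are units, then $\cunit \in \sem{Q}$ and the formula is already congruent to the generator $(R \with R') \seq \cunit$, $\forall x.R \seq \cunit$ or $\new x.R \seq \cunit$.

For $\qq x.P$, put $X = \sem{P}$, and let $y \fr \qq x.P$, with $x$ chosen distinct from $y$. By \eqref{l:with} and \eqref{l:swap},
\[
\co{\qq} x.X \with \co{\qq} x.X \subseteq \co{\qq} x.(X \with X), \qquad
\forall y.\co{\qq} x.X \subseteq \co{\qq} x.\forall y.X, \qquad
\new y.\co{\qq} x.X \subseteq \co{\qq} x.\new y.X .
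\]
By induction, each right side is contained in $\co{\qq} x.X$.
\end{proof}

\begin{lemma}[Orthogonality]\label{lem:orth}
$\sem{P} \parr \sem{\co{P}} \subseteq \Thm$ for every $P$.
\end{lemma}
\begin{proof}
We use induction on the formula. By symmetry, one connective of each dual pair suffices, and by Lemma~\ref{lem:res} we may ignore $\cl$ in its clause. The unit is immediate, and literals follow by \rn{atomic interaction}. The cases $\oplus$ and $\exists$ follow directly from the induction hypothesis. For the remaining cases,
\begin{align*}
\sem{P} \parr \sem{Q} \parr \sem{\co{P} \parr \co{Q}} &\subseteq \sem{P} \parr \sem{\co{P}} \subseteq \Thm && \text{by the clause for $\parr$}, \\
(\sem{P} \seq \sem{Q}) \parr (\sem{\co{P}} \seq \sem{\co{Q}}) &\subseteq \Thm \seq \Thm = \Thm && \text{by \eqref{l:seq}}, \\
\new x.\sem{P} \parr \wen x.\sem{\co{P}} &\subseteq \new x.\Thm \subseteq \Thm && \text{by \eqref{l:close}}. \qedhere
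\end{align*}
\end{proof}

\begin{lemma}[Identity]\label{lem:id}
$P \in \sem{\co{P}}$ for every $P$.
\end{lemma}
\begin{proof}
We use induction on the formula. If it is $\cunit$ or a literal, or has root $\parr$, $\seq$, $\new$ or $\wen$, the claim is immediate from the definition and the induction hypothesis. For $P \with Q$ use (C2). For $\forall x.P$ use (C3), since $P\sub{y}{x} \in \sem{\co{P}\sub{y}{x}} \subseteq \sem{\exists x.\co{P}}$ for all $y$. For $P \oplus Q$ and $\exists x.P$ use (C1): the former reduces to both $P$ and $Q$, and the latter to every $P\sub{t}{x}$.

For $P \otimes Q$, let $R \in \sem{P}$. Since $P \in \sem{\co{P}}$, Lemma~\ref{lem:orth} gives $\vdash R \parr P$. Hence
\[
(P \otimes Q) \parr R \;\red\; (R \parr P) \otimes Q \;\red\; Q \in \sem{\co{Q}} .
\]
So $P \otimes Q \in \sem{\co{Q}}/\sem{P}$, and symmetrically $P \otimes Q \in \sem{\co{P}}/\sem{Q}$.
\end{proof}

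\section{Soundness and the Admissibility of Cut}\label{sec:sound}

This section orders formulae by their tests. A few laws of the order imply that every rule is sound, and cut elimination follows.

\subsection{Ordering formulae by their tests}

\begin{definition}
We write $P \leq Q$ if $\sem{P\sigma} \subseteq \sem{Q\sigma}$ and $\sem{\co{Q}\sigma} \subseteq \sem{\co{P}\sigma}$ for every substitution $\sigma$ of terms for variables. We write $P \simeq Q$ if $P \leq Q$ and $Q \leq P$.
\end{definition}

This is a preorder, preserved by substitution and reversed by negation. Every clause of Definition~\ref{def:tests} is increasing in the tests for instances of the immediate subformulae, and decreasing in the tests for their negations. Hence $\leq$ is preserved by every context. By the \emph{dual} of a law we mean the law obtained by negating both sides.

\begin{lemma}[Laws]\label{lem:laws}
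The following hold, where $x \neq y$.
\begin{enumerate}[label=\textup{(L\arabic*)},leftmargin=3.5em,itemsep=0pt]
\item $P \otimes \co{Q} \leq R$ if and only if $P \leq Q \parr R$.
\item Up to $\simeq$, $(\otimes,\cunit)$ is a commutative monoid and $(\seq,\cunit)$ is a monoid.
\item $R \leq P \with Q$ if and only if $R \leq P$ and $R \leq Q$. Also $\forall x.P \leq P\sub{t}{x}$; and if $R \leq P$ and $x \fr R$, then $R \leq \forall x.P$.
\item $(P \seq Q) \otimes (U \seq V) \leq (P \otimes U) \seq (Q \otimes V)$.
\item $\new x.P \otimes \new x.Q \leq \new x.(P \otimes Q)$ and $\new x.P \seq \new x.Q \leq \new x.(P \seq Q)$.
\item $\new x.P \leq \wen x.P$; \ $\wen y.\new x.P \leq \new x.\wen y.P$; \ $\new x.\new y.P \simeq \new y.\new x.P$; \ and $\new x.R \simeq R$ if $x \fr R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each argument is uniform in the substitution $\sigma$, which we suppress.

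\textbf{(L1)} Call a triple $(P,Q,R)$ \emph{balanced} if, under every substitution,
\[
\sem{P} \parr \sem{Q} \subseteq \sem{\co{R}}, \qquad \sem{Q} \parr \sem{R} \subseteq \sem{\co{P}}, \qquad \sem{R} \parr \sem{P} \subseteq \sem{\co{Q}} .
\]
This notion does not depend on the order of the triple. Since $\sem{\co{R}}$ is closed, the first inclusion says that $\sem{P \otimes Q} \subseteq \sem{\co{R}}$. The other two say that $\sem{R} \subseteq \sem{\co{P} \parr \co{Q}}$. So the triple is balanced exactly when $P \otimes Q \leq \co{R}$. The right side of (L1) is equivalent to $\co{Q} \otimes \co{R} \leq \co{P}$, so both sides say that $(P,\co{Q},\co{R})$ is balanced.

\textbf{(L2)} The laws for $\seq$ were noted after Lemma~\ref{lem:gen}, and commutativity of $\otimes$ is evident. For the unit, $\sem{P \otimes \cunit} = \sem{P}$, and $\sem{\co{P} \parr \cunit} = \sem{\co{P}} \cap (\Thm/\sem{P}) = \sem{\co{P}}$ by Lemma~\ref{lem:orth}. For associativity, Lemma~\ref{lem:res} gives
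\begin{align*}
\sem{(P \otimes Q) \otimes R} &= \cl(\sem{P} \parr \sem{Q} \parr \sem{R}), \\
\sem{(\co{P} \parr \co{Q}) \parr \co{R}} &= \sem{\co{P}}/(\sem{Q} \parr \sem{R}) \;\cap\; \sem{\co{Q}}/(\sem{P} \parr \sem{R}) \;\cap\; \sem{\co{R}}/(\sem{P} \parr \sem{Q}),
\end{align*}
and both right sides are symmetric in $P$, $Q$ and $R$.

\textbf{(L3)} The clauses for $\with$ and $\forall$ are meets of closed sets, and those for $\oplus$ and $\exists$ are joins. For the last claim, note that $R \leq P$ and $x \fr R$ give $R \leq P\sub{t}{x}$ for every $t$.

\textbf{(L4)} The triples $(P,U,A)$ and $(Q,V,B)$ are balanced for $A = \co{P \otimes U}$ and $B = \co{Q \otimes V}$. By \eqref{l:seq}, used three times, $(P \seq Q, U \seq V, A \seq B)$ is balanced. This is the claim.

\textbf{(L5)} The triple $(P,Q,A)$ is balanced for $A = \co{P \otimes Q}$. By \eqref{l:susp} and \eqref{l:close},
\[
\wen x.\sem{P} \parr \wen x.\sem{Q} \subseteq \wen x.\sem{\co{A}}, \qquad
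\new x.\sem{A} \parr \wen x.\sem{P} \subseteq \new x.\sem{\co{Q}},
\]
and likewise with $P$ and $Q$ exchanged. So $(\new x.P, \new x.Q, \wen x.A)$ is balanced, which is the first law. The two inclusions required by the second law are \eqref{l:susp} for $\seq$ and \eqref{l:med}.

\textbf{(L6)} Both inclusions of the first law are \eqref{l:fresh}, and those of the next two laws are in \eqref{l:swap}. For the last law, we show that $\sem{\qq x.R} = \sem{R}$ when $x \fr R$. For every $y \fr R$ we have $\wen y.\sem{R} \subseteq \new y.\sem{R} \subseteq \sem{R}$, by \eqref{l:fresh} and Lemmas~\ref{lem:ren}(i) and~\ref{lem:closed}. Conversely, $S \in \sem{R}$ is a generator of $\co{\qq} y.\sem{R}$ for any $y$ fresh for $R$ and $S$.
\end{proof}

The proof of the next lemma uses only these laws and the preorder properties noted before them.

\begin{lemma}[Soundness]\label{lem:sound}
If $A \to^* B$ using the rules of \MAVp{} (degenerate instances included), cut and the vacuous law, then $B \leq A$.
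\end{lemma}
\begin{proof}
It suffices to treat one step in the empty context. The congruence and the vacuous law preserve $\simeq$, by (L2), (L6) and their duals. The rules fall into five groups.

\textbf{Interaction and cut.} By (L1) and (L2), $\cunit \leq \co{P} \parr P$. Dually, $P \otimes \co{P} \leq \cunit$.

\textbf{Rules that are laws.} The rules \rn{medial new}, \rn{fresh}, \rn{new wen} and \rn{tidy name} appear in (L5) and (L6). The rule \rn{suspend} is dual to (L5), while \rn{left}, \rn{right} and \rn{select1} follow from the dual of (L3). For \rn{select name}, we have $\wen \vec{y}.P\sub{t}{x} \leq \wen \vec{y}.\exists x.P \simeq \exists x.P$.

\textbf{Rules concluding a meet.} Consider \rn{tidy}, \rn{medial}, \rn{with name}, \rn{tidy1}, \rn{medial1} and \rn{all name}. By monotonicity, the premise lies below each conjunct of the conclusion, or below the body of its universal quantifier, whose variable is not free in the premise. Now apply (L3).

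\textbf{Rules concluding a par.} By (L1), we have modus ponens, $(Q \parr R) \otimes \co{Q} \leq R$. Again by (L1), the following rules amount to the inequalities shown. Each follows from modus ponens and the law indicated.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l@{\qquad}r@{\;\leq\;}l@{\qquad}l}
\rn{switch} & (P \parr Q) \otimes S \otimes \co{P} & Q \otimes S & \text{(L2)} \\
\rn{sequence} & ((P \parr U) \seq (Q \parr V)) \otimes (\co{P} \seq \co{Q}) & U \seq V & \text{(L4)} \\
\rn{external} & ((P \parr S) \with (Q \parr S)) \otimes \co{S} & P \with Q & \text{(L3)} \\
\rn{extrude1} & \forall x.(P \parr R) \otimes \co{R} & \forall x.P & \text{(L3)} \\
\rn{close} & \new x.(P \parr Q) \otimes \new x.\co{Q} & \new x.P & \text{(L5)}
\end{array}
\]

\textbf{Rules with a missing binder.} In the conclusions of \rn{extrude new}, \rn{left wen}, \rn{right wen}, \rn{left name} and \rn{right name}, replace $R$ by the equivalent formula $\qq x.R$, for the appropriate $\qq$. The result is an instance of \rn{close}, \rn{suspend} or \rn{with name}.
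\end{proof}

\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Let $F$ be any formula provable using the rules of \MAVp, cut and the vacuous law. By Lemma~\ref{lem:sound}, $\cunit \leq F$. By Lemma~\ref{lem:id} and the definition of $\leq$,
\[
F \in \sem{\co{F}} \subseteq \sem{\cunit} = \Thm ,
\]
so $\vdash F$. If $\ctx{P \otimes \co{P}}$ is provable, this applies to $F = \ctx{\cunit}$.
\end{proof}

The argument shows that $\vdash F$ if and only if $\cunit \leq F$. By (L1), $\vdash P \multimap Q$ if and only if $P \leq Q$. Hence linear implication is a precongruence, and for every rule $A \to B$ the co-rule $\co{B} \to \co{A}$ is admissible.

\textbf{Splitting as a consequence.}
We have $\sem{P} = \{R : {\vdash P \parr R}\}$. One inclusion follows from Lemmas~\ref{lem:orth} and~\ref{lem:id}. For the other, $\vdash P \parr R$ gives $\co{R} \leq P$, and so $R \in \sem{\co{R}} \subseteq \sem{P}$. Each clause of Definition~\ref{def:tests} is therefore a splitting statement for \MAVp. For example, if $\vdash (P \seq Q) \parr R$, then $R \to^* V \seq W$ for some $V$ and $W$ with $\vdash P \parr V$ and $\vdash Q \parr W$.

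\subsection{Consequences for the original presentations of \textsf{MAV1}}

\begin{proof}[Proof of Corollary~\ref{cor:same}]
By the proof of Theorem~\ref{thm:cut}, \MAVp{} proves whatever the other two systems prove. Conversely, both derive each instance $\exists x.P \to B$ of \rn{select name}, where $B = \wen \vec{y}.P\sub{t}{x}$. With the vacuous law, pass to $\wen \vec{y}.\exists x.P$ and apply \rn{select1}. With cut, observe first that \MAV{} proves $\exists x.P \parr \co{B}$, by \rn{extrude new}, \rn{select1}, Proposition~\ref{prop:refl} and \rn{tidy name}; if $P \equiv \cunit$, then \rn{select1} and \rn{tidy name} suffice. Now \rn{cut} and \rn{switch} give
\[
\exists x.P \;\to\; \exists x.P \parr (\co{B} \otimes B) \;\to\; (\exists x.P \parr \co{B}) \otimes B \;\to^*\; B . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:original}]
Let $F = \ctx{\cunit}$. Suppose first that $\exists$ does not occur in $F$. By Theorem~\ref{thm:cut}, $F$ has a proof in \MAVp. No rule has $\exists$ in its premise without having it in its conclusion, so this proof never uses \rn{select name}. It is therefore a proof in \MAV.

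Suppose instead that $\wen$ does not occur in $F$. Repeat the construction with $\vdash$ and $\red$ taken from \MAV, and with the nominal clause of Definition~\ref{def:tests} replaced by
\[
\sem{\new x.P} = \sem{\forall x.P}, \qquad \sem{\wen x.P} = \sem{\exists x.P} .
\]
The operation $\qq x.X$ on sets is no longer used. We can thus drop the nominal parts of Lemmas~\ref{lem:gen} and~\ref{lem:lift}, and Lemma~\ref{lem:ren}(ii), and with them the only use of the amendment. Lemmas~\ref{lem:res} and~\ref{lem:ren}(i) are unchanged. In Lemmas~\ref{lem:closed} and~\ref{lem:orth}, the nominal cases become the first-order cases. Lemma~\ref{lem:id} holds for formulae without $\wen$, since (C3) treats $\new x.P$ exactly as it treats $\forall x.P$.

Laws (L1)--(L4) keep their proofs. Laws (L5) and (L6) now read
\begin{gather*}
\forall x.P \otimes \forall x.Q \leq \forall x.(P \otimes Q), \qquad \forall x.P \seq \forall x.Q \leq \forall x.(P \seq Q), \qquad \forall x.P \leq \exists x.P, \\
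\exists y.\forall x.P \leq \forall x.\exists y.P, \qquad \forall x.\forall y.P \simeq \forall y.\forall x.P, \qquad \forall x.R \simeq R \quad (x \fr R),
\end{gather*}
and all of these follow from (L3), its dual and monotonicity. So Lemma~\ref{lem:sound} holds, and $F \in \sem{\co{F}} \subseteq \Thm$ as before, where $\Thm$ is now the set of formulae provable in \MAV.
\end{proof}

\section{Conclusion}

Cut elimination fails for the published rules of \MAV, because an existential quantifier may need a fresh name before any binder can supply one. It holds as soon as the existential may create that name, and this change adds no theorem beyond those already provable with cut. The proof consists of lifting the rules to sets, three inductions on formulae, and six groups of order laws.

The argument gives no bound on the size of the cut-free proof, and we have not re-examined the complexity results of~\cite{HTAC19} for \MAVp. Since the counterexample contains no additives, it also applies to the fragment \textsf{BV1}, which is used to embed the $\pi$-calculus in~\cite{HT19}. Implications between embedded processes can contain both $\exists$ and $\wen$, and we leave open whether the amendment is needed for those particular formulae.

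\begin{thebibliography}{99}

\bibitem{AM24}
M.~Acclavio and G.~Manara.
Proofs as execution trees for the $\pi$-calculus.
arXiv:2411.08847, 2024.

\bibitem{AK24}
R.~Atkey and W.~Kokke.
A semantic proof of generalised cut elimination for deep inference.
\emph{Electronic Notes in Theoretical Informatics and Computer Science}, 4 (MFPS XL), 2024. arXiv:2404.06233.

\bibitem{ACPPW08}
B.~Aydemir, A.~Chargu\'eraud, B.~C. Pierce, R.~Pollack and S.~Weirich.
Engineering formal metatheory.
In \emph{POPL 2008}, pages 3--15.

\bibitem{Barr79}
M.~Barr.
\emph{$*$-Autonomous Categories}, with an appendix by P.-H. Chu.
Lecture Notes in Mathematics 752, Springer, 1979.

\bibitem{CGS11}
K.~Chaudhuri, N.~Guenot and L.~Stra{\ss}burger.
The focused calculus of structures.
In \emph{CSL 2011}, pages 159--173.

\bibitem{GP02}
M.~J. Gabbay and A.~M. Pitts.
A new approach to abstract syntax with variable binding.
\emph{Formal Aspects of Computing}, 13:341--363, 2002.

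\bibitem{Girard87}
J.-Y. Girard.
Linear logic.
\emph{Theoretical Computer Science}, 50(1), 1987.

\bibitem{Guglielmi07}
A.~Guglielmi.
A system of interaction and structure.
\emph{ACM Transactions on Computational Logic}, 8(1), 2007.

\bibitem{Horne15}
R.~Horne.
The consistency and complexity of multiplicative additive system virtual.
\emph{Scientific Annals of Computer Science}, 25(2), 2015.

\bibitem{HT19}
R.~Horne and A.~Tiu.
Constructing weak simulations from linear implications for processes with private names.
\emph{Mathematical Structures in Computer Science}, 29(8):1275--1308, 2019.

\bibitem{HTAC16}
R.~Horne, A.~Tiu, B.~Aman and G.~Ciobanu.
Private names in non-commutative logic.
In \emph{CONCUR 2016}, pages 31:1--31:16.

\bibitem{HTAC19}
R.~Horne, A.~Tiu, B.~Aman and G.~Ciobanu.
De Morgan dual nominal quantifiers modelling private names in non-commutative logic.
\emph{ACM Transactions on Computational Logic}, 20(4):22:1--22:44, 2019. arXiv:1602.06043.

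\bibitem{Okada99}
M.~Okada.
Phase semantic cut-elimination and normalization proofs of first- and higher-order linear logic.
\emph{Theoretical Computer Science}, 227:333--396, 1999.

\bibitem{Tiu06}
A.~Tiu.
A system of interaction and structure II: the need for deep inference.
\emph{Logical Methods in Computer Science}, 2(2), 2006.

\end{thebibliography}

\end{document}
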